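\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sK}{\mathcal K}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Families of conic bundles and hypersurface bundles]{Viehweg hyperbolicity for families of conic bundles and hypersurface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

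\begin{abstract}
We extend Viehweg hyperbolicity, and its refinement by Kebekus and Kov\'acs, to a class of smooth families with uniruled fibers. The fibers are hypersurfaces of arbitrary degree in projective bundles over manifolds $Z$. We assume that $K_Z$ plus a normalized discriminant is pseudo-effective, which is automatic if $Z$ is not uniruled. The birational type of the fibers is then constant along the Mori or Kodaira fibration of the base. In particular, maximal variation forces the base to be of log general type. For three-dimensional conic bundles, no positivity assumption is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Let $f^\circ:X^\circ\to Y^\circ$ be a smooth projective family over a complex quasi-projective manifold. Its variation $\Var(f^\circ)$ counts the parameters on which the birational type of a general fiber depends. For $\dim Y^\circ\le3$ and fibers with semi-ample canonical bundle, Kebekus and Kov\'acs \cite{KK} proved that maximal variation forces $Y^\circ$ to be of log general type. For canonically polarized fibers they showed more: the minimal model program of $Y^\circ$ ends in a fibration along which the family does not vary.

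The bound on the dimension was removed by Campana--P\u aun \cite{CP} and Taji \cite{T1}, building on Viehweg--Zuo \cite{VZ}. Popa--Schnell \cite{PS} and Taji \cite{T2} allowed all fibers with a good minimal model. The preprints \cite{O3,O4} bound the variation for all fibers of non-negative Kodaira dimension. There are also versions for log smooth pairs \cite{WW,Deng} and for equisingular families \cite{Park}.

All of these results use pluricanonical or log pluricanonical forms on the fibers. The fibers considered here need not have any, and may be rationally connected. We retain both the birational notion of variation and the conclusions of \cite{KK}.

\subsection{Main results}

\begin{defn}[Hypersurface bundles]
A \emph{smooth family of hypersurface bundles} consists of a smooth projective family $Z^\circ\to Y^\circ$ with connected fibers, a vector bundle $\mathcal E$ of rank $N\ge3$ on $Z^\circ$, and a divisor $X^\circ\subset P^\circ:=\PP(\mathcal E)$ of relative degree $d\ge2$ such that $f^\circ:X^\circ\to Y^\circ$ is smooth. Let $\Gamma\subset Z^\circ$ be the divisor cut out by the discriminant of the equation of $X^\circ$, and set
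$$
e:=d(d-1)^{N-1},\qquad \Lambda:=\tfrac1e\,\Gamma .
$$
\end{defn}

Nothing is assumed about the singular fibers of $X_y\to Z_y$, and this map need not be flat. For conic and quadric bundles, $\Lambda=\frac12\Gamma$.

\begin{thm}[Viehweg hyperbolicity for hypersurface bundles]\label{A}
Let $f^\circ$ be a smooth family of hypersurface bundles such that $K_{Z_y}+\Lambda_y$ is pseudo-effective for very general $y$. If $\Var(f^\circ)=\dim Y^\circ$, then $Y^\circ$ is of log general type.
\end{thm}

This follows from a statement about families of arbitrary variation.

\begin{thm}[Birational moduli and the MMP]\label{B}
Let $f^\circ$ be a smooth family of hypersurface bundles such that $K_{Z_y}+\Lambda_y$ is pseudo-effective for very general $y$. Let $(Y,D)$ be an snc compactification of $Y^\circ$, and let $Y\dashrightarrow Y_\lambda\to T$ be any Mori or Kodaira fiber space produced by the minimal model program of $(Y,D)$. Then the geometric generic fiber of $f^\circ$ is birational to a variety defined over $\overline{\C(T)}$.
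\end{thm}

\begin{cor}[Kebekus--Kov\'acs inequalities]\label{C}
In the setting of Theorem~\ref{B}, either $\kappa(Y^\circ)=-\infty$ and $\Var(f^\circ)<\dim Y^\circ$, or $\Var(f^\circ)\le\kappa(Y^\circ)$.
\end{cor}

\begin{rem}
Since $\Lambda\ge0$, the hypothesis holds whenever $Z_y$ is not uniruled. Taking the product of $Z^\circ$ with a fixed conic, one recovers the corresponding statements for all smooth families of non-uniruled manifolds. The hypothesis also holds for many rationally connected fibers. Examples are conic bundles over $\PP^2$ with $\deg\Gamma\ge6$, and hypersurfaces of bidegree $(\ell,d)$ in $\PP^k\times\PP^{N-1}$ with $d<N$ and $\ell N\ge d(k+1)$.
\end{rem}

\begin{rem}
The pairs $(Z_y,\Lambda_y)$ need not be equisingular. The conic bundles $x_0^2+z_1x_1^2+2bx_1x_2+z_2x_2^2=0$ are smooth for every function $b=b(z_3,\dots,z_k,y)$, and their discriminant is $z_1z_2=b^2$.
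\end{rem}

In the first dimension where the question is of interest, the hypothesis can be dropped.

\begin{thm}[Three-dimensional conic bundles]\label{D}
The conclusions of Theorems~\ref{A} and \ref{B} and of Corollary~\ref{C} hold for every smooth family of conic bundles over surfaces, that is, whenever $N=3$, $d=2$ and $\dim Z_y=2$.
\end{thm}

\begin{rem}
We use the existence of good minimal models, Theorem~\ref{GMM}, which in arbitrary dimension is taken from recent preprints. It is applied twice. The first application is to a klt pair modeled on $K_{Z_y}+\Lambda_y$; this is classical if that class is big or $\dim Z_y\le3$. The second is to $(Y,D)$, in passing from Theorem~\ref{B} to its consequences; this is classical if $\dim Y\le3$.

We do not settle the question for arbitrary Fano fibrations, nor for families whose members are only birational to hypersurface bundles.
\end{rem}

\subsection{Outline of the argument}

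The pair $(P_y,\frac Nd X_y)$ has smooth support, and its log canonical class is the pull-back of $K_{Z_y}+\Lambda_y$. For $d<N$ it is not log canonical, so its pluricanonical forms are not square integrable. In Section~\ref{sec:line} we replace them by a class of higher cohomological degree, which exists on every member of the family. Section~\ref{sec:VZ} applies the method of \cite{VZ,PS} to this class and bounds the degrees of certain direct images. Section~\ref{sec:unwind} converts such bounds into birational isotriviality. The main results are proved in Sections~\ref{sec:psef} and \ref{sec:conic}.

The Hodge structures attached to the individual hypersurfaces are those studied by Carlson--Toledo \cite{CT}. We use them in the way Kawamata \cite{Kaw} and Ambro \cite{Amb} use the Hodge structures of Calabi--Yau fibers. For conic bundles, the divisor $2K_Z+\Gamma$ is familiar from the work of Iskovskikh and Shokurov on rationality, see \cite{Pro}.

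\part{TECHNIQUES}

\section{Notation and standard results}

An open set is \emph{big} if its complement has codimension at least two. We write $k=\dim Z_y$. The letter $m$ denotes a sufficiently divisible integer $\ge2$.

\subsection{Variation}

The number $\Var(f^\circ)$ is the least transcendence degree over $\C$ of an algebraically closed field over which some birational model of the geometric generic fiber is defined.

\begin{lem}\label{curves}
Let $F$ be a very general fiber of $Y_\lambda\to T$. Suppose that a very general complete intersection curve in $F$, of some fixed large degree, contains uncountably many points whose $f^\circ$-fibers are mutually birational. Then the conclusion of Theorem~\ref{B} holds.
\end{lem}

\begin{proof}
Graphs of birational maps $X_y\dashrightarrow X_{y'}$ are parametrized by countably many varieties over $Y^\circ\times Y^\circ$. On each of our curves, all but finitely many fibers are therefore birational. The curves join two general points of $F$, so one of the parameter varieties dominates the main component of $Y_\lambda\times_TY_\lambda$. Now restrict one factor to a general multisection of $Y_\lambda\to T$.
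\end{proof}

\subsection{Minimal model program}

\begin{thm}[{\cite{O1,O2}, see also \cite{HL}}]\label{GMM}
A projective $\Q$-factorial dlt pair with rational coefficients has a minimal model program that ends with a Mori fiber space or with a pair whose log canonical divisor is semi-ample. \qed
\end{thm}

\begin{lem}\label{nef}
Let $(F,D)$ be a projective log canonical pair with $D$ reduced and $-(K_F+D)$ semi-ample. Then $\sT_F(-\log D)$ is nef on a general complete intersection curve of large degree.
\end{lem}

\begin{proof}
Choose a general $H\sim_\Q-(K_F+D)$ such that $(F,D+H)$ is log canonical. Take a log resolution and add all exceptional divisors to the boundary. By \cite[Thm.~1.3]{CP}, every quotient of the orbifold cotangent bundle has non-negative degree with respect to the complete intersection class. The bundle itself has degree zero and contains the pull-back of $\Omega^1_F(\log D)$ in codimension one. Hence all subsheaves of $\Omega^{[1]}_F(\log D)$ have non-positive degree. Apply the Mehta--Ramanathan theorem.
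\end{proof}

\subsection{Variations of Hodge structure}

Our variations are polarized complex direct summands of variations of geometric origin. We write $(E,\theta)$ for the associated Higgs bundle. A section of $E$, possibly with finitely many branches, is \emph{moderate} along a divisor $\{t=0\}$ if, near a general point, its Hodge norm is $O(|t|^{-\varepsilon})$ for all $\varepsilon>0$. We use the following facts.

\begin{enumerate}
\item[(H1)] For unipotent monodromy, the moderate sections are those of the canonical extension. In general, $\theta_v$ preserves moderate sections if $v$ is tangent to the divisor. Single-valued flat sections have bounded norm \cite{Sch}.
\item[(H2)] On a projective curve, and for unipotent local monodromy, a $\theta$-stable subsheaf of the canonical extension has degree $\le0$. If equality holds, it is a direct summand as a Higgs bundle \cite{Sim}.
\item[(H3)] If $v:V\to S$ is a projective morphism of manifolds, smooth away from a smooth divisor $G$, with $v^{-1}G$ snc, then sections of $R^qv_*\Omega^j_{V/S}(\log v^{-1}G)$ are moderate along $G$ \cite{St1}.
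\item[(H4)] Let $g:V\to Z$ be a surjection of projective manifolds of dimensions $n$ and $k$. Over the smooth locus, let $\mathbb W$ be a summand of $R^{n-k}g_*\C$ with $\mathbb W^{n-k-q,q}=0$ for $q<p$. Let $\mathcal S(\mathbb W)$ be the sheaf on $Z$ of locally square integrable holomorphic $k$-forms with values in $\mathbb W^{n-k-p,p}$. The decomposition theorem gives a morphism
$$
Rg_*\Omega_V^{n-p}[p]\longrightarrow\mathcal S(\mathbb W),
$$
which over the smooth locus extends the projection of $\omega_Z\otimes R^pg_*\Omega^{n-k-p}_{V/Z}$. On global cohomology it is the $(n-p,p)$-part of a morphism of Hodge structures $H^n(V)\to IH^k(Z,\mathbb W)$. The Hodge norm on $H^0(Z,\mathcal S(\mathbb W))$ is the $L^2$-norm. In a family, one obtains a morphism of variations over a dense open set. See \cite{Sa1,Sa2,SY}.
\end{enumerate}

\section{The Hodge line of a hypersurface}\label{sec:line}

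Set $a=N/d$, $p=\lceil a\rceil-1$ and $\beta=\lceil a\rceil-a\in[0,1)$.

\subsection{A single hypersurface}

Let $\sU$ be the space of forms $\Phi$ of degree $d$ in $N$ variables that define a smooth hypersurface $X_\Phi\subset\PP^{N-1}$. Let $\mathbb V_\Phi$ be the $\mu_d$-eigenspace of $H^{N-1}(\{\Phi=1\},\C)$ that contains the class $\omega_\Phi$ of $dx_1\wedge\dots\wedge dx_N/d\Phi$. This is a pure Hodge structure. For $\beta>0$ it is an eigenspace in the cohomology of the cyclic cover of $\PP^{N-1}$ branched along $X_\Phi$. For $\beta=0$ the residue identifies it with the primitive cohomology of $X_\Phi$.

Let $J$ be the Jacobian ring of $\Phi$. By the Griffiths--Steenbrink calculus \cite{St2,CT}, the Hodge pieces of $\mathbb V_\Phi$ are
\begin{equation}\label{jac}
H^q\bigl(\PP^{N-1},\Omega^{N-1-q}(\log X_\Phi)(-\beta d)\bigr)\cong J_{(q-p)d},
\end{equation}
and the Higgs field is multiplication, up to non-zero constants. The isomorphisms come from the exterior powers of the sequence
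\begin{equation}\label{euler}
0\to\sT_{\PP^{N-1}}(-\log X_\Phi)\to\sO(1)^N\xrightarrow{\,d\Phi\,}\sO(d)\to0 .
\end{equation}
Thus the first non-zero piece has $q=p$ and is spanned by $\omega_\Phi$.

Let $\nu(\Phi)$ be the Hodge norm of $\omega_\Phi$. By Griffiths' curvature formula, $-\log\nu$ is plurisubharmonic. It is strictly so in the directions transversal to the $GL_N$-orbits, because these directions form $J_d$. A change of variables $g$ multiplies $\nu$ by $|\det g|^{-1}$ and the discriminant by $(\det g)^e$. Therefore
$$
\psi:=\nu\cdot|\disc|^{1/e}
$$
is a positive continuous function on the affine moduli space $\fM=\sU/GL_N$. For $d=2$, this space is a point.

\subsection{The moduli divisor}

Consider a smooth variety with an snc divisor $\{x_1\cdots x_r=0\}$, and a morphism from the complement to $\sU$. Let $\varphi$ be the induced map to $\fM$. The norm estimates for the first Hodge piece \cite{Sch,CKS} give rational numbers $m_i$ and a constant $c>0$ such that locally
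\begin{equation}\label{growth}
c^{-1}\le\frac{\psi\circ\varphi}{\prod|x_i|^{m_i}}\le c\prod\bigl|\log|x_i|\bigr|^{c}.
\end{equation}Set $M(\varphi)=\sum m_i\{x_i=0\}$. By \eqref{growth}, this $\Q$-divisor depends only on $\varphi$ and commutes with dominant pull-back between such models.

\begin{lem}\label{abundant}
Every subvariety of $\fM$ has a normal projective birational model $S$ with a nef and big $\Q$-Cartier divisor $M_S$ such that $M(\varphi)=\varphi^*M_S$ whenever $\varphi$ is a dominant morphism to $S$.
\end{lem}

\begin{proof}
Choose a smooth projective Galois alteration $S'$ of the subvariety which carries a morphism to $\sU$ off an invariant snc divisor. The function $\psi$ defines a metric on the moduli divisor of $S'$. Its curvature is semi-positive, is positive at general points, and has zero Lelong numbers by \eqref{growth}. The divisor is therefore nef and big. It is Galois invariant, so it descends to the quotient $S$.
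\end{proof}

\begin{lem}\label{lower}
Near every form of degree $d$, smooth or not, $\nu$ is bounded below by a positive constant.
\end{lem}

\begin{proof}
This is clear if $d=2$, so let $d\ge3$. The discriminant is irreducible, and plurisubharmonic functions extend across sets of codimension two. By \eqref{growth}, it is thus enough to bound $\nu$ below near one smooth point of the discriminant.

If $\gamma$ is a compact cycle in $\{\Phi=1\}$, the integral of $\exp(-\Phi)\,dx$ over the cone $\mathbb R_{>0}\gamma$ is a non-zero multiple of $\int_\gamma dx/d\Phi$. Call a possibly singular form \emph{good} if this integral is non-zero for some reduced cycle $\gamma$.

The form $x^d$ is good. A sum of good forms in disjoint variables is good, since a product of cones is the cone over the join. The cubic $x_1x_2x_3$ is good, and so is $x_1^2(x_1^{d-2}-x_2^{d-2})$ for $d\ge4$. Indeed, in both cases $dx/d\Phi$ is a non-zero logarithmic top form on $\{\Phi=1\}$, hence is not exact. Adding $d$-th powers, we find a good form $\Phi_0$ on the discriminant.

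For $\Phi$ near $\Phi_0$, the integral over the same cone converges, is holomorphic in $\Phi$, and does not vanish. It is the pairing of $\omega_\Phi$ with a single-valued flat section of $\mathbb V^\vee$. That section has bounded norm by (H1), and the bound follows.
\end{proof}

\subsection{A twisted Hodge class}\label{ssec:class}

Let $f^\circ$ be a smooth family of hypersurface bundles. If the equation of $X^\circ$ is a section of $\operatorname{Sym}^d\mathcal E^\vee\otimes\mathcal M$, then $\Lambda\sim_\Q a\mathcal M-\det\mathcal E$. The pull-back of $K_{Z^\circ/Y^\circ}+\Lambda$ to $P^\circ$ is therefore
\begin{equation}\label{adj}
K_{P^\circ/Y^\circ}+aX^\circ=\sK-\beta X^\circ,\qquad\text{where }\ \sK:=K_{P^\circ/Y^\circ}+(p+1)X^\circ .
\end{equation}
Because $X^\circ$ is smooth over $Y^\circ$, we have an exact sequence
$$
0\to\sT_{P^\circ/Y^\circ}(-\log X^\circ)(-X^\circ)\to\sT_{P^\circ/Y^\circ}(-X^\circ)\to\sO_{X^\circ}\to0 .
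$$
Let $\delta$ be the image of $1$ under the connecting map. Its $p$-th power lies in
$$
H^p\bigl(P^\circ,\textstyle\bigwedge^p\sT_{P^\circ/Y^\circ}(-\log X^\circ)\otimes\sO(-pX^\circ)\bigr)
=H^p\bigl(P^\circ,\Omega^{k+N-1-p}_{P^\circ/Y^\circ}(\log X^\circ)\otimes\sK^{-1}\bigr).
$$
If $\beta>0$, set $(Q,R)=(P^\circ,X^\circ)$ and $\mathfrak c=\delta^p$. If $\beta=0$, set $(Q,R)=(X^\circ,0)$ and let $\mathfrak c$ be the residue of $\delta^p$. In both cases $(Q,R)$ is log smooth over $Y^\circ$, say of relative dimension $n$, and
$$
\mathfrak c\in H^p\bigl(Q,\Omega^{n-p}_{Q/Y^\circ}(\log R)\otimes\sK^{-1}\bigr).
$$
Over $Z^\circ\setminus\Gamma$, the class $\delta$ comes from the tangent sheaf relative to $Z^\circ$. On each fiber it is the extension class of \eqref{euler}. Hence $\mathfrak c$ is the product of a volume form on $Z_y$ with a fiberwise class, and that class is a non-zero constant times $1\in J_0$ in \eqref{jac}.

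Now let $\sigma\ne0$ be a rational section of $m(K_{Z^\circ/Y^\circ}+\Lambda)$. By \eqref{adj}, it gives a rational section of $\sK^m$. Let $\gamma:V\to Q$ be a resolution of the cover obtained by taking the $m$-th root of that section. Where $\sigma$ is regular, the root is a section of $\gamma^*\sK$ that vanishes on $\gamma^{-1}R$. Multiplication by it gives maps
\begin{equation}\label{root}
\gamma^*\bigl(\Omega^j_Q(\log R)\otimes\sK^{-1}\bigr)\longrightarrow\Omega^j_V ,
\end{equation}
compatible with the filtrations by forms coming from the base.

The middle cohomology of the fibers of $V\to Z^\circ$ has a summand $\mathbb W$ that is a twist of $\mathbb V$ by a unitary local system of rank one. Apply \eqref{root} and (H4) to $\mathfrak c$. For general $y$, this gives a $k$-form $u_\sigma$ on $Z_y$ with values in the first Hodge piece of $\mathbb W$. It is locally square integrable wherever $\sigma$ is regular, and
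\begin{equation}\label{norm}
|u_\sigma|^2=\text{const}\cdot|\sigma|^{2/m}(\psi\circ\varphi)^2 .
\end{equation}
Here $\sigma$ is viewed as a rational pluricanonical form, and $\varphi:Z^\circ\dashrightarrow\fM$ is the moduli map of the hypersurfaces.

\begin{prop}\label{klt}
For general $y$, let $\mu:\widehat Z_y\to Z_y$ be a log resolution on which \eqref{growth} applies, and write
$$
K_{\widehat Z_y}+B+M(\varphi)=\mu^*(K_{Z_y}+\Lambda_y).
$$
Then all coefficients of $B$ are smaller than one, and $\mu_*B\ge0$.
\end{prop}

\begin{proof}
Take $\sigma$ to be a local generator of $m(K_{Z_y}+\Lambda_y)$. The first claim follows from the integrability of \eqref{norm} and the lower bound in \eqref{growth}. The second is Lemma~\ref{lower}.
\end{proof}

\begin{rem}\label{products}
The construction of $u_\sigma$ applies without change to $r$-fold fiber products over $Y^\circ$. One uses the $r$-fold product of $(Q,R)$, the class $\mathfrak c^{\boxtimes r}$ and the variation $\mathbb V^{\boxtimes r}$. The number $p$ becomes $rp$, and $\psi\circ\varphi$ is replaced by the product of its $r$ pull-backs.
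\end{rem}

\section{A Viehweg--Zuo inequality}\label{sec:VZ}

\subsection{Setup}\label{ssec:setup}

Let $(F,D)$ be a pair as in Lemma~\ref{nef}. Let $F^\circ\subseteq F$ be a big open set on which it is snc, and consider a smooth family of hypersurface bundles over $F^\circ\setminus D$. Let $S$ be the model of the image of $\varphi$ given by Lemma~\ref{abundant}.

Apply resolution and semistable reduction in codimension one \cite[Thm.~7.17]{KM}. After removing from $F^\circ$ a set of codimension two, we obtain a finite normal cover $\rho:\overline F\to F$ with $\overline F{}^\circ:=\rho^{-1}F^\circ$ smooth, a manifold $\widehat Z$ with a projective morphism $h:\widehat Z\to\overline F{}^\circ$, and an snc divisor $\Sigma\subset\widehat Z$, such that the following hold.
\begin{enumerate}
\item Away from $\rho^{-1}D$, there is a birational morphism $\mu$ from $\widehat Z$ to the pull-back of $Z^\circ$. Its exceptional set lies in $\Sigma$.
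\item Off $\Sigma$, the hypersurfaces are given by a morphism to $\sU$. The map $\varphi$ extends to a morphism $\widehat Z\to S$.
\item Over the general point of any prime divisor $G$, the divisor $h^*G$ is reduced and $\Sigma\cup h^{-1}G$ is snc.
\end{enumerate}

Set $M=\varphi^*M_S$, and let $B$ be the divisor of Proposition~\ref{klt} on the generic fiber. Define a horizontal divisor $B'\ge0$ on $\widehat Z$ as follows. Non-exceptional divisors keep their coefficient in $B$. Each horizontal $\mu$-exceptional divisor receives a positive rational coefficient, smaller than one and at least its coefficient in $B$. Set
$$
\sR_m:=h_*\sO\bigl(m(K_{\widehat Z/\overline F{}^\circ}+B'+M)\bigr).
$$

\begin{lem}\label{lattice}
Let $\sigma$ be a section of $\sR_m$ near the general point of a prime divisor $G=\{t=0\}$.
\begin{enumerate}
\item The fiber integrals of $|\sigma|^{2/m}(\psi\circ\varphi)^2$ are bounded by a power of $\bigl|\log|t|\bigr|$.
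\item If $\rho(G)\not\subseteq D$, then $\sigma$ is a regular section of the pull-back of $m(K_{Z^\circ/F}+\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Locally $t=x_1\cdots x_j$. By \eqref{growth}, the integrand is bounded by the relative logarithmic volume form, multiplied by powers of logarithms and by factors $|x|^{-2b}$ with $b<1$ in the horizontal coordinates. This gives (1).

In (2), regularity along horizontal divisors holds by the choice of $B'$. Along the divisor over $G$ it holds because $M\le\Lambda$ there, by Lemma~\ref{lower}.
\end{proof}

\subsection{The degree bound}

Let $C\subset\overline F{}^\circ$ be the preimage of a very general complete intersection curve in $F$ of large degree. It is smooth and irreducible. The bundle $\sT:=\rho^*\sT_F(-\log D)$ is nef on $C$ by Lemma~\ref{nef}.

\begin{prop}\label{degree}
We have $\deg\sR_m|_C\le0$.
\end{prop}

\begin{proof}
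Let $r>0$ be the rank of $\sR_m$, and write $\det\sR_m=\sO(A)$. We use Viehweg's inclusion $\det\sR_m\subseteq\sR_m^{\otimes r}$. It turns the rational section $1$ of $\sO(A)$ into a non-zero relative pluricanonical form $\sigma$ on the $r$-fold fiber product of the pull-back of $Z^\circ$.

We work on this product, as in Remark~\ref{products}, and keep the notation $Q,R,\sK,n,p$. Over a dense open subset of $\overline F$, the groups $IH$ of (H4) form a variation. Let $(E,\theta)$ be its Higgs bundle. Then $u=u_\sigma$ is a non-zero section of $E$.

\smallskip\noindent\emph{Claim.} Let $G=\{t=0\}$ be a prime divisor, with coefficient $\alpha$ in $A$. For all $j\ge0$ and all local sections $v_i$ of $\sT$, the section
$$
t^{-\alpha/m}\,\theta_{v_1}\cdots\theta_{v_j}u
$$
is moderate along $G$.
\smallskip

Replacing $\sigma$ by $t^{-\alpha}\sigma$ changes the variation only by a twist of finite order. We may thus assume that $\alpha=0$. Then $\sigma$ is an alternating sum of products of local sections of $\sR_m$.

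Suppose first that $\rho(G)\subseteq D$. Since $|\sum w_i|^{2/m}\le\sum|w_i|^{2/m}$, formula \eqref{norm} and Lemma~\ref{lattice}(1) show that $u$ is moderate. The $v_i$ are tangent to $G$, so (H1) gives the claim.

Suppose now that $\rho(G)\not\subseteq D$. Write $\pi:Q\to F^\circ\setminus D$ for the projection, and consider the coherent sheaves
$$
\mathcal F^q=R^q\pi_*\bigl(\Omega^{n-q}_{Q/F}(\log R)\otimes\sK^{-1}\bigr).
$$
Because $(Q,R)$ is log smooth, the Kodaira--Spencer maps $\tau:\mathcal F^q\to\mathcal F^{q+1}\otimes\Omega^1_F$ have no poles. Hence $\tau_{v_1}\cdots\tau_{v_j}\mathfrak c$ is a regular section of $\rho^*\mathcal F^{p+j}$.

By Lemma~\ref{lattice}(2), the form $\sigma$ is regular over the general point of $G$. Choose $V$ so that the preimage of $G$ is snc. By (H3), the maps \eqref{root} then send sections of $\rho^*\mathcal F^q$ to moderate sections of the Higgs bundle of $H^n(V_y)$. These maps respect the filtrations by forms from the base, so they intertwine $\tau$ and $\theta$. Finally, the morphism of variations in (H4) preserves moderate sections. This proves the claim.

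Pass to a finite cover $C'\to C$ on which the local monodromy is unipotent and $A/m$ is integral. By the claim, the iterates of $\theta$ define morphisms
$$
\sO(A/m)\otimes\operatorname{Sym}^j\sT\big|_{C'}\longrightarrow\overline E,\qquad j\ge0,
$$
to the canonical extension $\overline E$ of $E|_{C'}$. The sum $\mathcal G$ of their images is non-zero and stable under the Higgs field of $C'$. Since $\sT|_{C'}$ is nef, (H2) yields
$$
0\ge\deg\mathcal G\ge\operatorname{rk}\mathcal G\cdot\deg_{C'}(A/m).\qedhere
$$
\end{proof}

\section{Unwinding families}\label{sec:unwind}

\subsection{Klt pairs with direct images of degree zero}

The next result is a variant, for klt pairs over a curve, of the theorems of Kawamata \cite{Kaw} and Ambro \cite{Amb}, and it uses their ideas. We include a proof because we need this particular conclusion.

\begin{prop}\label{unwind}
Let $h:Z\to C$ be a fiber space from a projective manifold to a smooth curve. Let $(Z,\Delta)$ be a klt pair whose very general fiber has a good minimal model. Assume that $\sR_m=h_*\sO(m(K_{Z/C}+\Delta))$ has degree $\le0$ for all sufficiently divisible $m$.

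Then there is a smooth variety $U$ with the following property. For uncountably many $t\in C$, there is a birational map $U\dashrightarrow Z_t$ that contracts no divisor and maps no divisor into $\supp\Delta$.
\end{prop}

\begin{proof}
By \cite[Thm.~1.1]{HX}, over an open subset of $C$ there is a birational contraction $Z\dashrightarrow Z'$ to a relative good minimal model $(Z',\Delta')$. Let $g:Z'\to W$ be the morphism to the relative log canonical model. Set $k=\dim Z_t$ and $\kappa=\dim W_t$.

\smallskip\noindent\emph{Step 1: global sections.}
The bundles $\sR_m$ are nef by \cite[Thm.~1.1]{Fuj}, hence semistable of degree zero. Such bundles form a Tannakian category. Its group acts on the ring $\mathcal A=\bigoplus_j(\sR_{jm})_t$ of a very general fiber, through an algebraic group of graded automorphisms. The invariants are the global sections over $C$.

Since the fibers have good minimal models, \cite[Thm.~1.4(1)]{Has} gives $\kappa(Z,K_{Z/C}+\Delta)\ge\kappa$. The invariants therefore have the same transcendence degree as $\mathcal A$, so the group is finite. For suitable $m$, the space $H^0(C,\sR_m)$ then has no base points on $Z'_t$.

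Choose general sections $\sigma_0,\dots,\sigma_\kappa$ in this space. On $W_t$ they define a finite map to $\PP^\kappa$. Let $H_i$ be their zero divisors, and write $\Omega_i=\sigma_i^{1/m}$. Fix a log resolution $\widetilde Z$ of $(Z',\Delta')$ that dominates $Z$. Let $\Xi\subset\widetilde Z$ be the union of the exceptional divisor and the strict transform of $\Delta'$. Over an open subset of $C$, the divisor $\Xi+\sum H_i$ is relatively snc.

\smallskip\noindent\emph{Step 2: the Higgs field kills $\Omega_i$.}
Let $V$ be an equivariant resolution of the cyclic cover of $\widetilde Z$ on which $\Omega_i$ is single-valued. As the pair is klt, $\Omega_i$ is a holomorphic $k$-form on $V_t$. Pass to a semistable reduction over a finite cover of $C$. Let $\mathcal H$ be the eigenbundle of the Hodge bundle $H^{k,0}(V_t)$ that contains $\Omega_i$.

If $\alpha=w\Omega_i$ is a section of $\mathcal H$, then $w$ has at most a simple pole along $H_i$ and no other pole on $Z'_t$. Thus $\alpha\Omega_i^{m-1}=w\sigma_i$ is a section of $m(K_{Z/C}+\Delta)$ on the normalized base change of $Z$. It is also regular along vertical divisors, because base change and normalization can only decrease the relative canonical divisor.

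Suppose that $\deg\mathcal H>0$. Then $\mathcal H$ has an ample subbundle. Taking a high symmetric power and then a norm, we obtain a non-zero section of some $\sR_{jm}$ that vanishes at a point. This contradicts semistability. So $\deg\mathcal H\le0$, and Griffiths' curvature formula gives $\theta\Omega_i=0$.

\smallskip\noindent\emph{Step 3: vector fields.}
Work over a small general disc $\mathbb D\subset C$ with coordinate $t$. By Step~2, the form $\Omega_i$ lifts to a holomorphic $k$-form on $V_{\mathbb D}$ in the same eigenspace. Write the lift as $\iota_{\xi_i}(dt\wedge\Omega_i)$. Then $\xi_i$ is a meromorphic vector field on $\widetilde Z_{\mathbb D}$ that lifts $\partial_t$ and is holomorphic off $\Xi+H_i$.

We measure orders in logarithmic frames. If $\Omega_i$ vanishes to order $b$ along a divisor, then $\xi_i$ has a pole of order at most $b$ there. Along a component of $\Xi$, the number $b$ is the log discrepancy, which is independent of $i$. Along $H_i$ it is $1+1/m<2$. Along $\Delta'$ it is smaller than one. Consequently $\xi_i$ is a holomorphic vector field on the normal space $Z'_{\mathbb D}\setminus H_i$, tangent to $\Delta'$. It descends to $W_{\mathbb D}\setminus H_i$.

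Restrict $\zeta=\xi_i-\xi_j$ to a fiber $\widetilde Z_t$. In logarithmic frames, $\zeta$ has at most simple poles along $\sum H_l$, where every $\Omega_l$ vanishes to order at least one. With the bound along $\Xi$, this shows that all $\iota_\zeta\Omega_l$ are logarithmic forms on a resolution of a common cover. By Deligne's theorem they are closed. Hence
$$
0=d(\iota_\zeta\Omega_l)=d(\Omega_l/\Omega_0)\wedge\iota_\zeta\Omega_0=\zeta(\Omega_l/\Omega_0)\cdot\Omega_0 ,
$$
so $\zeta$ is tangent to the fibers of $g$.

The descended fields thus agree on overlaps. Since $\bigcap H_i=\emptyset$, their flow trivializes $W_{\mathbb D}\cong W_0\times\mathbb D$. After shrinking $\mathbb D$, the flows of the $\xi_i$ identify $(Z'_t,\Delta'_t)$ with $(Z'_0,\Delta'_0)$ over the members of a finite open cover of $W_0$. These identifications are continuous in $t$ and equal to the identity at $t=0$.

\smallskip\noindent\emph{Step 4: countability.}
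The identity component of the automorphism group of a klt Calabi--Yau pair is an abelian variety \cite[Prop.~4.6]{Amb}. Over a smooth dense open set $W^\circ\subseteq W_0$, these groups form an abelian scheme $\mathbf A$ that is open and closed in the relative automorphism scheme of $(Z'_0,\Delta'_0)$.

On overlaps, the identifications of Step~3 differ by sections of $\mathbf A$. They therefore single out a connected component of the scheme of $W^\circ$-isomorphisms from $(Z'_0,\Delta'_0)$ to $(Z'_t,\Delta'_t)$. This component is an algebraic $\mathbf A$-torsor, and it determines $(Z'_t,\Delta'_t)$ over $W^\circ$.

Such a torsor has finite order. Indeed, a multisection yields a rational section of a multiple, and rational sections extend over a smooth base. So the torsor comes from one of the finite groups $H^1(W^\circ,\mathbf A[j])$, and uncountably many $t$ give the same torsor. Take $U$ to be the smooth locus of $g^{-1}(W^\circ)\setminus\supp\Delta'_t$ for one of them.
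\end{proof}

\subsection{Hypersurfaces with good reduction}

\begin{lem}\label{count}
Let $U$ be a smooth variety with function field $K$, and let $\varphi:U\to\fM$ be a morphism. Up to projective equivalence over $K$, only countably many hypersurfaces with moduli point $\varphi$ extend to a hypersurface bundle with smooth fibers over a big open subset of $U$.
\end{lem}

\begin{proof}
Let $d\ge3$. The scheme of projective equivalences between two such bundles is finite and unramified over a big open set, and dominates $U$. By purity, the generic fibers become equivalent on a finite \'etale Galois cover of $U$. There are countably many such covers. Each splits finitely many twists of a given hypersurface, because the projective automorphism group is finite.

Let $d=2$. The group $\Pic(U)/2$ is finite, so after shrinking $U$ we may assume that it vanishes. Each of our quadrics is then defined by a quadratic form over $K$ that is unramified along all divisors of $U$. A form is determined by its rank and its Witt class.

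The filtration of the Witt group of $K$ by powers of the fundamental ideal is finite. By \cite{OVV}, the induced graded pieces of the unramified subgroup embed into the groups of classes in $H^j(K,\mathbb Z/2)$ that are unramified on $U$. It remains to see that these groups are countable. For proper $U$, this follows from their invariance under extension of algebraically closed fields \cite[Thm.~4.4.1]{Col}. In general, take residues along the boundary of an snc compactification and use induction on the dimension.
\end{proof}

\part{THE PROOFS OF THE MAIN RESULTS}

\section{The case where $K_{Z_y}+\Lambda_y$ is pseudo-effective}\label{sec:psef}

\subsection{Setup}

In the situation of Theorem~\ref{B}, let $F$ be a very general fiber of $Y_\lambda\to T$. We may assume that $\dim F>0$. With the induced boundary, $F$ satisfies the hypotheses of Lemma~\ref{nef}. The inverse of $Y\dashrightarrow Y_\lambda$ contracts no divisors, so the family is defined on a big open subset of the complement of the boundary. We are thus in the setting of Section~\ref{ssec:setup}, and we adopt its notation.

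Choose general generators $w_1,\dots,w_s$ of the coordinate ring of $\fM$. Let $L\ge0$ be a Cartier divisor on $S$ whose support contains the zeros and poles of all $w_j$ and $1+w_j$. Since $M_S$ is nef and big, there is a $\Q$-Cartier divisor $L'\ge L$ such that $M_S-\varepsilon L'$ is ample for all small $\varepsilon>0$. Take a general effective representative of this ample class, add $\varepsilon L'$, and pull back. We obtain $0\le\Delta_M\sim_\Q M$ such that
$$
\Delta:=B'+\Delta_M
$$
is a klt boundary on $\widehat Z$. All functions $\varphi^*w_j$ and $1+\varphi^*w_j$ are units off $\supp\Delta$.

On a general fiber, $K+\Delta$ is $\Q$-linearly equivalent to the pull-back of $K_{Z_y}+\Lambda_y$ plus an effective exceptional divisor. The very general fiber therefore has a good minimal model by Theorem~\ref{GMM}.

\subsection{Proof of Theorem~\ref{B}}

Restrict $(\widehat Z,\Delta)$ to the preimage of $C$. Since $C$ is very general, the total space stays smooth, the pair stays klt, and all direct images $\sR_m$ commute with restriction. By Proposition~\ref{degree}, we may apply Proposition~\ref{unwind}. We obtain a variety $U$ and birational maps $U\dashrightarrow\widehat Z_t$ for uncountably many $t\in C$.

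These maps send no divisor into $\supp\Delta$, so the $w_j$ and $1+w_j$ pull back to units on $U$. In particular, we get morphisms $\varphi_t:U\to\fM$.

\smallskip\noindent\emph{The hypersurfaces have good reduction on $U$.}
A prime divisor of $U$ corresponds to a divisor of $\widehat Z_t$ outside $\supp\Delta$. By the choice of $B'$, it is not $\mu$-exceptional, and its coefficient in $B$ is zero. Its coefficient in $M$ is zero as well, because $\psi\circ\varphi_t$ is continuous and positive on $U$. So it is not a component of $\Lambda_t$. The generic fiber of $X_t\to Z_t$ thus extends with smooth fibers over a big open subset of $U$.

\smallskip\noindent\emph{There are countably many $\varphi_t$.}
Suppose first that $\varphi$ is not constant on the general fiber $\widehat Z_t$. By the general choice of the $w_j$, none of the functions $\varphi_t^*w_j$ is constant. The group $\sO(U)^*/\C^*$ is finitely generated. For units $w,w'$ with $w$ non-constant, the equation $1+cw=c'w'$ has at most one solution in constants $c,c'$. So each $\varphi_t^*w_j$ ranges over a countable set.

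Suppose next that $\varphi$ is constant on the fibers. Then the $\varphi^*w_j$ are rational functions on $C$. If one of them were non-constant, $\supp\Delta$ would contain an entire fiber. Subtracting a small multiple of that fiber from $\Delta$ and applying \cite[Thm.~1.1]{Fuj} would give $\deg\sR_m|_C>0$, contrary to Proposition~\ref{degree}. So $\varphi_t$ is independent of $t$.

\smallskip
By Lemma~\ref{count}, the generic fibers of the maps $X_t\to Z_t$ fall into countably many isomorphism classes over $\C(U)$. Hence uncountably many $X_t$ are mutually birational, and Lemma~\ref{curves} completes the proof. \qed

\subsection{Proof of Corollary~\ref{C} and Theorem~\ref{A}}\label{ssec:cor}

By Theorem~\ref{GMM}, a fiber space $Y_\lambda\to T$ exists. Theorem~\ref{B} gives $\Var(f^\circ)\le\dim T$. If $\kappa(Y^\circ)=-\infty$, then $\dim T<\dim Y^\circ$. Otherwise $\dim T=\kappa(Y^\circ)$. This proves Corollary~\ref{C}, and Theorem~\ref{A} is a special case. \qed

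\section{The case of conic bundles over surfaces}\label{sec:conic}

\subsection{Setup}

Let $f^\circ$ be as in Theorem~\ref{D}. By Section~\ref{sec:psef}, we may assume that $K_{Z_y}+\frac12\Gamma_y$ is not pseudo-effective for very general $y$. Such conic bundles are classified; we recall the argument.

\begin{lem}\label{class}
The threefold $X_y$ is birational to a smooth cubic threefold or to the product of $\PP^2$ with a smooth curve.
\end{lem}

\begin{proof}
Consider the Brauer class of the generic conic, and its ramification curve $\Gamma_1$ on a smooth blow-up $Z_1$ of $Z_y$. The push-forward of $\Gamma_1$ is at most $\Gamma_y$, so $K_{Z_1}+\frac12\Gamma_1$ is not pseudo-effective. The minimal model program of \cite[\S3]{CI} leads to one of two models. The first is a ruled surface whose ramification curve meets the fibers at most three times. The second is $\PP^2$, with a nodal ramification curve of degree at most five. If that degree is at most four, projection from a general point of the curve, or from any point if the curve is empty, gives a model of the first kind.

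In the first case, $X_y$ is birational to a conic bundle surface over the function field of a curve, with at most three degenerate geometric fibers. This surface has a rational point by Tsen's theorem, and is therefore rational by Iskovskikh's theorem. In the case of a plane quintic, Panin's theorem says that $X_y$ is rational or birational to a smooth cubic threefold. For both results, see \cite{Pro}.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}

Let $(F,D)$ be a very general fiber of $Y_\lambda\to T$, and let $C\subset F$ be a very general complete intersection curve of large degree. Let $(E,\theta)$ be the Higgs bundle of $R^if^\circ_*\C$, for $i=1$ or $3$. Pass to a cover of $C$ with unipotent local monodromy, and use canonical extensions.

The image $\mathcal N$ of $\theta:\sT_F(-\log D)|_C\to\operatorname{End}E$ is killed by the Higgs field of $\operatorname{End}E$. It has non-negative degree by Lemma~\ref{nef}. By (H2), there is a projector onto $\mathcal N$ that commutes with the Higgs field. Taking its component of degree zero, we may assume that it preserves the Hodge grading.

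For $v$ tangent to $C$, the element $\theta_v\in\mathcal N$ is, up to sign, the image of the grading operator of $E$ under the Higgs field. The grading operator has degree zero, so the projector kills it. Hence $\theta_v=0$, and the Hodge structures $H^1(X_y)$ and $H^3(X_y)$ are constant along $C$.

The curve in Lemma~\ref{class} is determined by $H^1(X_y)$ up to countably many choices, by Torelli's theorem. The same holds for the cubic threefold and $H^3(X_y)$. Indeed, by \cite{CG}, the intermediate Jacobian of the cubic is a factor of that of $X_y$, and with its principal polarization it determines the cubic. So uncountably many fibers over $C$ are mutually birational.

Lemma~\ref{curves} gives the conclusion of Theorem~\ref{B}. The other assertions follow as in Section~\ref{ssec:cor}. \qed

\end{document}
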